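\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\kH}{\mathfrak{H}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wick}{\mathop{:\!\exp\!:}}
\newcommand{\mix}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Feynman-Kac approximation for PAM: a short proof]{A short proof of the convergence rate of the discrete Feynman-Kac approximation for the parabolic Anderson model}
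\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the error estimates of Xia and Zheng for the random walk approximation of the one-dimensional parabolic Anderson model of Skorokhod type. The noise is a fractional Brownian sheet with Hurst parameters $H, H_* \geq \frac12$, and the initial condition is flat or a Dirac mass. We reduce all cases to one comparison of the walk with the heat kernel in $L^1$ and $L^\infty$, which involves no Hurst parameter and needs no tail estimate. The argument also removes the loss $h^{-\epsilon}$ from the known rate: for a time step $h$, the error in $L^p(\Omega)$ is
\[
O\big(h^{\frac12[(2H+H_*-1)\wedge 1]}\big),
\]
with an additional logarithmic factor when $2H+H_*=2$.
\end{abstract}

\maketitle

\section{Introduction}

The parabolic Anderson model describes diffusion in a random potential. We are concerned with its one-dimensional version
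\begin{align}\label{pam}\tag{PAM}
\frac{\partial}{\partial t}u=\frac12\Delta u+u\diamond\dot W.
\end{align}
Here $W$ is a fractional Brownian sheet with Hurst parameters $H\in[\frac12,1)$ in time and $H_*\in[\frac12,1)$ in space, and the Wick product $\diamond$ means that the equation is read in the Skorokhod sense.

Feynman-Kac formulas for equations of this kind were developed in \cite{BeC} for white noise and in \cite{HNS} for fractional noise. When the Brownian path in such a formula is replaced by a random walk, one obtains the partition function of a directed polymer, whose convergence in law has been studied by chaos expansions (cf.\ \cite{AKQ,CSZ,Rang}). Xia and Zheng \cite{XZ} built the environment of the polymer from $W$ itself. This gives a numerical scheme for \eqref{pam} which is positive by construction, and they proved a strong rate of convergence for it.

In their proof, the walk is compared with the heat kernel in the Hilbert norm attached to the spatial covariance, which is nonlocal when $H_*>\frac12$. The line is cut at a distance depending on $H$, $H_*$ and a small parameter $\epsilon$. A local limit theorem is applied inside, and Bernstein's inequality and Gaussian tail bounds outside \cite[Lemma 3.7]{XZ}. The delta initial condition requires a further estimate for products of two kernels, with its own case analysis \cite[Lemma 4.5]{XZ}. This paper shows that these steps can be avoided, by means of three observations.
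\begin{itemize}
\item The Hardy-Littlewood-Sobolev inequality can be applied in space as well as in time. Only Lebesgue norms then remain. They factorise along a product of transition kernels, whatever the signs of the factors, and they are controlled by the $L^1$ and $L^\infty$ norms.
\item The $L^1$ comparison needs no tail estimate. Two probability densities have to be compared only on the support of one of them. After $N$ steps the walk is supported on $O(N)$ sites, and the error at each site is $O(N^{-3/2})$.
\item A product of kernels pinned at both ends can be cut at its longest time step. This reduces the delta initial condition to the estimate used for the flat one.
\end{itemize}

From \cite{XZ} we keep the scheme, its chaos expansion, and the plan of exchanging the transition kernels one at a time. We use none of the estimates of that paper. Our only external tools are standard facts on Wiener chaos, the chaos expansion of the solution, and the Hardy-Littlewood-Sobolev inequality on $\bR$.

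\subsection{Discrete Feynman-Kac approximation}

Let $S=\{S_j\colon j\geq0\}$ be a simple symmetric random walk on $\bZ$, started at $0$ and independent of $W$. For $h>0$, define
\[
W_h(i,b)\coloneqq\frac{1}{2\sqrt h}\int_{(i-1)h}^{ih}\int_{2b\sqrt h}^{2(b+1)\sqrt h}W(ds,dy),\qquad (i,b)\in\bZ_{>0}\times\bZ.
\]
For the flat initial condition, the scheme of \cite{XZ} is
\begin{align}\label{scheme}
u_h(m,n)\coloneqq\bE^S\bigg[\wick\bigg(\sum_{i=1}^mW_h\Big(i,n+\Big\lfloor\frac{S_{m+1-i}}2\Big\rfloor\Big)\bigg)\bigg],\qquad (m,n)\in\bZ_{\geq0}\times\bZ,
\end{align}
where $\wick(Z)\coloneqq\exp(Z-\frac12{\rm Var}^W(Z))$, the variance being taken with the walk fixed. Set
\[
\theta\coloneqq2H+H_*-1\qquad\text{and}\qquad
\rho(h)\coloneqq\begin{dcases}h^{\theta\wedge1},&\theta\neq1,\\ h\,\big[\log(e+1/h)\big]^{2H},&\theta=1.\end{dcases}
\]
Our main result reads as follows. Its counterpart for the delta initial condition is Theorem \ref{thm_delta}.

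\begin{theorem}\label{thm_flat}
Let $u$ solve \eqref{pam} with $u(0,\cdot)\equiv1$, and let $u_h$ be given by \eqref{scheme}. For every $p\geq2$ and $T\geq1$, there is a constant $C=C(H,H_*,p,T)$ such that, for all $h\in(0,T]$ and $(t,x)\in[0,T]\times\bR$,
\[
\big\|u_h\big(\lfloor t/h\rfloor,\lfloor x/\sqrt{4h}\rfloor\big)-u(t,x)\big\|_{L^p(\Omega)}^2\leq C\rho(h).
\]
\end{theorem}

For every $\epsilon>0$, the ratio $\rho(h)/h^{(\theta\wedge1)-\epsilon}$ is bounded on $(0,T]$, so Theorem \ref{thm_flat} contains \cite[Theorem 1.2]{XZ}. Xia and Zheng raised the question of removing $\epsilon$. The theorem does so when $\theta\neq1$, and Remark \ref{rmk_sharp} shows that a logarithm is unavoidable when $\theta=1$.

Among related works, Gy\"ongy \cite{Gy} obtained strong rates for lattice schemes with space-time white noise, and Br\'ehier, Cohen and Ulander \cite{BCU} analysed a positivity-preserving splitting scheme on a bounded interval. More recently, Deya \cite{De} proved that a polymer with a deterministic normalisation converges to the renormalised Stratonovich solution for $H>\frac12$ and $\theta<1$. That limit differs from the Skorokhod solution considered here.

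\subsection{Prospects for future work}

We have not optimised the power of the logarithm at $\theta=1$; our bounds place it between $1$ and $2H$. Hurst parameters below $\frac12$ would need another idea, since the embedding in Lemma \ref{lmm_hls} is not available there.

\subsection{Organisation of the paper}

Section \ref{sec_pre} fixes the notation and proves three technical lemmas. Theorem \ref{thm_flat} is proved in Section \ref{sec_flat}, and the delta initial condition is treated in Section \ref{sec_delta}. Section \ref{sec_dpre} records a consequence for directed polymers.

\section{Preliminaries}\label{sec_pre}

\subsection{Notation}

Fix $p\geq2$, $T\geq1$, $h\in(0,T]$ and $(t,x)\in(0,T]\times\bR$; Theorem \ref{thm_flat} is trivial at $t=0$. The letter $C$ denotes constants depending only on $H,H_*,p,T$, and $A\lesssim B$ means $A\leq CB$. Let $p_r(y)\coloneqq(2\pi r)^{-1/2}e^{-y^2/(2r)}$ and $G(N,\ell)\coloneqq\bP(S_N=\ell)$, and let $\tau(j)\in\{0,1\}$ be the parity of $j$. Put
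\[
c(y)\coloneqq\Big\lfloor\frac y{2\sqrt h}\Big\rfloor,\quad m\coloneqq\Big\lfloor\frac th\Big\rfloor,\quad n\coloneqq c(x),\quad J(s)\coloneqq m-\Big\lfloor\frac sh\Big\rfloor,\quad X_j\coloneqq n+\Big\lfloor\frac{S_j}2\Big\rfloor.
\]
For $0\leq s'<s\leq t$, the continuous and discrete transition kernels are
\[
P_{s,s'}(y,y')\coloneqq p_{s-s'}(y'-y)\qquad\text{and}\qquad Q_{s,s'}(y,y')\coloneqq\frac1{2\sqrt h}G(N,\ell),
\]
where
\begin{align}\label{def_Nl}
N\coloneqq J(s')-J(s),\qquad\ell\coloneqq2c(y')-2c(y)+\tau(J(s'))-\tau(J(s)).
\end{align}
If one of $y,y'$ is fixed, $\ell$ takes each integer value of the parity of $N$ on an interval of length $2\sqrt h$ in the other variable. Hence $Q_{s,s'}$, like $P_{s,s'}$, is a probability density in each variable. We measure a kernel $K$ on $\bR^2$ by
\[
[K]_q\coloneqq\sup_y\|K(y,\cdot)\|_{L^q}\vee\sup_{y'}\|K(\cdot,y')\|_{L^q}\quad(1\leq q<\infty),\qquad[K]_\infty\coloneqq\sup|K|.
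\]

Times are listed in decreasing order: $[0,t]^k_>\coloneqq\{\bfs\colon t>s_1>\dots>s_k>0\}$. Given $\bfs\in[0,t]_>^k$ and $\bfy\in\bR^k$, we set $(s_0,y_0)\coloneqq(t,x)$ and $(s_{k+1},y_{k+1})\coloneqq(0,0)$, and for $1\leq i\leq k+1$,
\[
r_i\coloneqq s_{i-1}-s_i,\qquad P_i\coloneqq P_{s_{i-1},s_i}(y_{i-1},y_i),\qquad Q_i\coloneqq Q_{s_{i-1},s_i}(y_{i-1},y_i).
\]
Finally, the errors will be expressed through
\[
\eta(r)\coloneqq1\wedge\sqrt{h/r}\qquad\text{and}\qquad M_k(r_1,\dots,r_k)\coloneqq\Big(\sum_{j=1}^k\eta(r_j)\Big)\prod_{i=1}^kr_i^{\frac{H_*-1}2}.
\]

\subsection{Multiple integrals and chaos expansion}

Let $\gamma_\kappa(a)\coloneqq\kappa(2\kappa-1)|a|^{2\kappa-2}$ for $\kappa\in(\frac12,1)$, and $\gamma_{1/2}\coloneqq\delta$. We view $W$ as an isonormal Gaussian process over the completion $\kH$ of the test functions on $\bR_{\geq0}\times\bR$ for the inner product
\[
\langle\Phi,\Psi\rangle_\kH=\int\gamma_H(s-s')\gamma_{H_*}(y-y')\Phi(s,y)\Psi(s',y')\,ds\,ds'\,dy\,dy'.
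\]
Let $I_k$ be the $k$-th multiple Wiener-It\^o integral. For $\Phi\in\kH$ and symmetric $F\in\kH^{\otimes k}$,
\begin{gather}
\wick(W(\Phi))=1+\sum_{k=1}^\infty\frac1{k!}I_k(\Phi^{\otimes k}),\label{eq_wick}\\
\|I_k(F)\|_{L^p(\Omega)}\leq(p-1)^{k/2}\sqrt{k!}\,\|F\|_{\kH^{\otimes k}}.\label{eq_hyper}
\end{gather}
The second formula combines the isometry with hypercontractivity (cf.\ \cite[Chapter 2]{NP}). All chaos kernels below are symmetric and vanish unless every time lies in $[0,t]$, so we specify them only for $\bfs\in[0,t]^k_>$.

\subsection{Results on \eqref{pam}}

A solution with initial measure $\mu$ is a square integrable random field satisfying
\[
u(t,x)=\int_\bR p_t(x-y)\mu(dy)+\int_0^t\int_\bR p_{t-s}(x-y)u(s,y)W(ds,dy),
\]
with a Skorokhod integral. For both of our initial conditions the solution exists and is unique, and iterating the equation gives its chaos expansion (cf.\ \cite{BC,CD,HN}):
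\begin{align}\label{chaos_u}
u(t,x)=f_0+\sum_{k=1}^\infty\frac1{k!}I_k(f_k),\qquad
f_k=\begin{dcases}P_1\cdots P_k,&u(0,\cdot)\equiv1,\\ P_1\cdots P_{k+1},&u(0,\cdot)=\delta.\end{dcases}
\end{align}
Here $f_0=1$ in the first case and $f_0=p_t(x)$ in the second. We need only the form of these kernels.

\subsection{Technical lemmas}

The first lemma replaces the norm of the noise by the mixed Lebesgue norm
\[
\mix F\coloneqq\bigg(\int_{[0,t]_>^k}\|F(\bfs,\cdot)\|_{L^{1/H_*}(\bR^k)}^{1/H}\,d\bfs\bigg)^H.
\]
The use of such embeddings for fractional noise is classical (cf.\ \cite{MMV,HN}).

\begin{lemma}\label{lmm_hls}
For $k\geq1$ and every symmetric function $F$ on $([0,t]\times\bR)^k$ with $\mix F<\infty$,
\[
\frac1{k!}\|I_k(F)\|_{L^p(\Omega)}\leq C^k(k!)^{H-\frac12}\mix F.
\]
\end{lemma}

\begin{proof}
For $\kappa\in[\frac12,1)$ and $\phi,\psi\geq0$,
\[
\int_{\bR^2}\gamma_\kappa(a-b)\phi(a)\psi(b)\,da\,db\leq C_\kappa\|\phi\|_{L^{1/\kappa}}\|\psi\|_{L^{1/\kappa}}.
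\]
This is the Hardy-Littlewood-Sobolev inequality \cite[Theorem 4.3]{LiL} if $\kappa>\frac12$, and the Cauchy-Schwarz inequality if $\kappa=\frac12$. In the integral defining $\|F\|^2_{\kH^{\otimes k}}$, replace $F$ by $|F|$. Apply the inequality with $\kappa=H_*$ to the pairs $(y_i,y_i')$ one after another, and then with $\kappa=H$ to the pairs $(s_i,s_i')$. The $k!$ orderings of the times contribute equally, so $\|F\|_{\kH^{\otimes k}}\leq C^k(k!)^H\mix F$. It remains to use \eqref{eq_hyper}.
\end{proof}

Next comes the classical local limit theorem for a symmetric walk (cf.\ \cite[Chapter 2]{LaL}), with its usual Fourier proof. The exponent $\frac32$ is what will allow us to do without tail bounds.

\begin{lemma}\label{lmm_llt}
Let $a>2$, and let $N,\ell$ be integers of the same parity with $|N-a|<1$. Then
\[
\big|\tfrac12G(N,\ell)-p_a(\ell)\big|\lesssim a^{-3/2}.
\]
\end{lemma}

\begin{proof}
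Let $\phi(\xi)\coloneqq\cos\xi\,\1_{\{|\xi|\leq\pi/2\}}$ and $\psi(\xi)\coloneqq e^{-\xi^2/2}$. On all of $\bR$,
\[
\big(1-\tfrac12\xi^2\big)_+\leq\phi(\xi)\leq\psi(\xi)\leq1-\tfrac12\xi^2+\tfrac18\xi^4,
\]
where the middle inequality follows from $\tan\xi\geq\xi$ on $[0,\pi/2)$. Thus $0\leq\psi^N-\phi^N\leq N\xi^4\psi^{N-1}$. Since $e^{-{\rm i}\ell\xi}\cos^N\xi$ is $\pi$-periodic and $N\geq2$, Fourier inversion gives
\[
\big|\tfrac12G(N,\ell)-p_N(\ell)\big|=\frac1{2\pi}\bigg|\int_\bR e^{-{\rm i}\ell\xi}\big(\phi^N-\psi^N\big)d\xi\bigg|\lesssim N(N-1)^{-5/2}\lesssim a^{-3/2}.
\]
We may replace $p_N$ by $p_a$, because $\|\partial_bp_b\|_{L^\infty}\lesssim b^{-3/2}$ and $N\geq a/2$.
\end{proof}

The last lemma is the source of the rate.

\begin{lemma}\label{lmm_time}
Let $k\geq1$ and $\Sigma_k\coloneqq\{\bfr\in(0,\infty)^k\colon r_1+\dots+r_k<T\}$. Then
\[
\|M_k\|_{L^{1/H}(\Sigma_k)}\leq C^k(k!)^{-\theta/2}\rho(h)^{1/2}.
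\]
\end{lemma}

\begin{proof}
Put $\alpha\coloneqq\frac\theta{2H}>0$, so that $\frac{H_*-1}{2H}=\alpha-1$. By Minkowski's inequality, symmetry, and the bound $1\leq e^{kT}e^{-k(r_2+\dots+r_k)}$ on $\Sigma_k$,
\[
\|M_k\|_{L^{1/H}(\Sigma_k)}\leq k\bigg[e^{kT}\Big(\frac{\Gamma(\alpha)}{k^\alpha}\Big)^{k-1}\int_0^T\eta(r)^{1/H}r^{\alpha-1}dr\bigg]^H.
\]
The last integral equals
\[
\frac{h^{\frac\theta{2H}}}\alpha+h^{\frac1{2H}}\int_h^Tr^{\frac{\theta-1}{2H}-1}dr\lesssim\rho(h)^{\frac1{2H}},
\]
and $k^{-k\alpha H}\leq(k!)^{-\theta/2}$. The remaining factors are bounded by $C^k$.
\end{proof}

\section{\eqref{pam} with flat initial condition}\label{sec_flat}

The theorem follows from the next three lemmas, which are proved afterwards. The first is \cite[Lemma 3.2]{XZ} in our notation. The second is the key estimate.

\begin{lemma}\label{lmm_chaos}
The approximation \eqref{scheme} has the expansion
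\[
u_h(m,n)=1+\sum_{k=1}^\infty\frac1{k!}I_k(g_k),\qquad g_k=\1_{\{s_1<mh\}}\,Q_1\cdots Q_k.
\]
\end{lemma}

\begin{lemma}\label{lmm_step}
Let $0\leq s'<s\leq t$, $r\coloneqq s-s'$ and $1\leq q\leq\infty$. Then
\[
[P_{s,s'}]_q+[Q_{s,s'}]_q\lesssim r^{\frac1{2q}-\frac12}\qquad\text{and}\qquad[P_{s,s'}-Q_{s,s'}]_q\lesssim\eta(r)\,r^{\frac1{2q}-\frac12}.
\]
\end{lemma}

\begin{lemma}\label{lmm_chain}
For all $k\geq1$ and $\bfs\in[0,t]_>^k$,
\[
\|f_k(\bfs,\cdot)-g_k(\bfs,\cdot)\|_{L^{1/H_*}(\bR^k)}\leq C^kM_k(r_1,\dots,r_k).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_flat}]
The map $\bfs\mapsto(r_1,\dots,r_k)$ is a volume-preserving injection of $[0,t]^k_>$ into $\Sigma_k$. Lemmas \ref{lmm_chain} and \ref{lmm_time} therefore give $\mix{f_k-g_k}\leq C^k(k!)^{-\theta/2}\rho(h)^{1/2}$. Since $H-\frac12-\frac\theta2=-\frac{H_*}2$, Lemma \ref{lmm_hls} yields
\begin{align}\label{eq_sum}
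\sum_{k=1}^\infty\frac1{k!}\|I_k(f_k-g_k)\|_{L^p(\Omega)}\leq\rho(h)^{1/2}\sum_{k=1}^\infty\frac{C^k}{(k!)^{H_*/2}}\lesssim\rho(h)^{1/2}.
\end{align}
By \eqref{chaos_u} and Lemma \ref{lmm_chaos}, the left side bounds $\|u_h(m,n)-u(t,x)\|_{L^p(\Omega)}$.
\end{proof}

We now prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{lmm_chaos}]
Since $J(s)=m+1-i$ on $[(i-1)h,ih)$, the sum in \eqref{scheme} equals $W(A)$, where
\begin{align}\label{def_A}
A(s,y)\coloneqq\frac1{2\sqrt h}\1_{\{0\leq s<mh\}}\1_{\{X_{J(s)}=c(y)\}}.
\end{align}
The expectation $\bE^S$ is a finite sum, so \eqref{eq_wick} gives the expansion with $g_k=\bE^S[A^{\otimes k}]$. Now $X_j=b$ if and only if $S_j=2(b-n)+\tau(j)$. As $J(s_0)=0$ and $c(y_0)=n$, the independence of the increments of $S$ shows that
\[
(2\sqrt h)^{-k}\,\bP\big(X_{J(s_i)}=c(y_i)\text{ for }1\leq i\leq k\big)=Q_1\cdots Q_k.\qedhere
\]
\end{proof}

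\begin{proof}[Proof of Lemma \ref{lmm_step}]
The bound on $P_{s,s'}$ follows from scaling, and the bound on $Q_{s,s'}$ then follows from the bound on the difference. For the difference it suffices to take $q=1$ and $q=\infty$, since $\|\cdot\|_{L^q}\leq\|\cdot\|_{L^1}^{1/q}\|\cdot\|_{L^\infty}^{1-1/q}$.

Fix one of $y,y'$, and put $w\coloneqq(y'-y)/\sqrt h$ and $a\coloneqq r/h$. The integers $N$ and $\ell=\ell(w)$ in \eqref{def_Nl} have the same parity, and satisfy $|N-a|<1$ and $|\ell(w)-w|\leq3$. Moreover,
\[
Q_{s,s'}-P_{s,s'}=h^{-1/2}D(w),\qquad\text{where }D(w)\coloneqq\tfrac12G(N,\ell(w))-p_a(w)
\]
is a difference of two probability densities. We have to show that
\begin{align}\label{eq_D}
\|D\|_{L^1}\lesssim1\wedge a^{-1/2}\qquad\text{and}\qquad\sup|D|\lesssim a^{-1/2}\wedge a^{-1}.
\end{align}
For $a\leq2$ this is clear, as $\|D\|_{L^1}\leq2$ and $|D|\leq\frac12+a^{-1/2}$. For $a>2$, Lemma \ref{lmm_llt} gives
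\[
|D(w)|\lesssim a^{-3/2}+\int_{-3}^3|p_a'(w+v)|\,dv.
\]
The second bound in \eqref{eq_D} follows from $\|p_a'\|_{L^\infty}\lesssim a^{-1}$. For the first, note that $\int D=0$. Also $D(w)\leq0$ when $|w|>N+3$, because the walk cannot reach $\ell(w)$ in $N$ steps. Hence
\[
\|D\|_{L^1}=2\int_{|w|\leq N+3}D(w)_+\,dw\lesssim(N+3)a^{-3/2}+\|p_a'\|_{L^1}\lesssim a^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm_chain}]
Let $q\coloneqq1/H_*$, so that $\frac1{2q}-\frac12=\frac{H_*-1}2$. For any kernels $K_1,\dots,K_k$, integration in the order $y_k,\dots,y_1$ gives
\begin{align}\label{eq_chain}
\Big\|\prod_{i=1}^kK_i(y_{i-1},y_i)\Big\|_{L^q(\bR^k)}\leq\prod_{i=1}^k[K_i]_q.
\end{align}
If $s_1<mh$, apply \eqref{eq_chain} and Lemma \ref{lmm_step} to each term of
\begin{align}\label{eq_tele}
f_k-g_k=\sum_{j=1}^kQ_1\cdots Q_{j-1}\,(P_j-Q_j)\,P_{j+1}\cdots P_k.
\end{align}
The $j$-th term has norm at most $C^k\eta(r_j)\prod_ir_i^{(H_*-1)/2}$, as required. If $s_1\geq mh$, then $g_k=0$ and $r_1<h$. In this case $\eta(r_1)=1$, and it is enough to apply \eqref{eq_chain} and Lemma \ref{lmm_step} to $f_k$.
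\end{proof}

\begin{remark}\label{rmk_sharp}
As pointed out in \cite{XZ}, the regularity of $u$ limits the rate. The following computation, which the proofs do not use, quantifies this. Let $h\leq t/4$. The points $0$ and $\sqrt h$ have the same approximation, so the $L^2(\Omega)$ error at one of them is at least $\frac12\|u(t,\sqrt h)-u(t,0)\|_{L^2(\Omega)}$. Keeping only the first chaos and taking the Fourier transform in space, we get
\[
\|u(t,\sqrt h)-u(t,0)\|_{L^2(\Omega)}^2\gtrsim\int_\bR\big|e^{{\rm i}\xi\sqrt h}-1\big|^2|\xi|^{1-2H_*}\int_{[0,t]^2}\gamma_H(s-s')e^{-(s+s')\xi^2/2}\,ds\,ds'\,d\xi.
\]
Restricting to $t^{-1/2}\leq\xi\leq h^{-1/2}$ and $s,s'\leq\xi^{-2}$ bounds this from below by a multiple of
\[
h\int_{t^{-1/2}}^{h^{-1/2}}\xi^{1-2\theta}\,d\xi.
\]
As $h\downarrow0$, this is of order $h^{\theta\wedge1}$ if $\theta\neq1$, and of order $h\log(1/h)$ if $\theta=1$. Thus, as a bound uniform in $x$, Theorem \ref{thm_flat} is optimal for $\theta\neq1$, and a logarithm is needed for $\theta=1$.
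\end{remark}

\section{\eqref{pam} with delta initial condition}\label{sec_delta}

For $u(0,\cdot)=\delta$, the scheme of \cite{XZ} averages the Wick exponential in \eqref{scheme} over the random walk bridge with $S_m=\tau(m)-2n$, and multiplies the result by $\frac1{2\sqrt h}G(m,2n-\tau(m))$.\footnote{The prefactor is misprinted as $\frac1{2\sqrt h}G(m,n-\tau(m))$ in the definition in \cite{XZ}. We use the one that appears in the chaos expansion of \cite[Lemma 4.4]{XZ}.} The conditioning event is $\{X_m=0\}$, and its probability is $G(m,2n-\tau(m))$. With $A$ as in \eqref{def_A}, the scheme is therefore
\begin{align}\label{scheme_delta}
u_h(m,n)\coloneqq\frac1{2\sqrt h}\,\bE^S\big[\1_{\{X_m=0\}}\wick(W(A))\big].
\end{align}
The next theorem contains \cite[Theorem 4.2]{XZ}.

\begin{theorem}\label{thm_delta}
Let $u$ solve \eqref{pam} with $u(0,\cdot)=\delta$, and let $u_h$ be given by \eqref{scheme_delta}. For every $p\geq2$ and $T\geq1$, there is a constant $C=C(H,H_*,p,T)$ such that, for all $h,t\in(0,T]$ and $x\in\bR$,
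\[
\big\|u_h\big(\lfloor t/h\rfloor,\lfloor x/\sqrt{4h}\rfloor\big)-u(t,x)\big\|_{L^p(\Omega)}^2\leq Ct^{-2}\rho(h).
\]
\end{theorem}

\begin{proof}
Since $J(0)=m$ and $c(0)=0$, the factor $\frac1{2\sqrt h}\1_{\{X_m=0\}}$ adds one more transition to the computation in Lemma \ref{lmm_chaos}. The chaos kernels of $u_h(m,n)$ are thus
\[
g_0=Q_{t,0}(x,0)\qquad\text{and}\qquad g_k=\1_{\{s_1<mh\}}\,Q_1\cdots Q_{k+1},\quad k\geq1.
\]
Lemma \ref{lmm_step} with $q=\infty$ gives $|f_0-g_0|\lesssim\sqrt h/t$.

Let $k\geq1$ and $q\coloneqq1/H_*$. Given $\bfs$, choose $l$ such that $r_l$ is the largest of $r_1,\dots,r_{k+1}$; then $r_l\geq t/(k+1)$. In a product of $k+1$ kernels, bound the $l$-th factor by its supremum. What remains is a chain starting from $y_0$ and a chain starting from $y_{k+1}$, and they have no variable in common. Applying \eqref{eq_chain} to each of them gives
\[
\Big\|\prod_{i=1}^{k+1}K_i(y_{i-1},y_i)\Big\|_{L^q(\bR^k)}\leq[K_l]_\infty\prod_{i\neq l}[K_i]_q.
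\]
We use this with Lemma \ref{lmm_step} on each term of \eqref{eq_tele}, now with $k+1$ factors, or on $f_k$ alone when $s_1\geq mh$. The result is
\[
\|f_k(\bfs,\cdot)-g_k(\bfs,\cdot)\|_{L^q}\leq C^kr_l^{-\frac12}\Big(\sum_{j=1}^{k+1}\eta(r_j)\Big)\prod_{i\neq l}r_i^{\frac{H_*-1}2}\leq C^kt^{-\frac12}M_k\big((r_i)_{i\neq l}\big),
\]
where the last step uses $\eta(r_l)\leq\eta(r_j)$ for all $j$. For each of the $k+1$ values of $l$, the map $\bfs\mapsto(r_i)_{i\neq l}$ is a volume-preserving injection of $[0,t]_>^k$ into $\Sigma_k$. Lemma \ref{lmm_time} then gives $\mix{f_k-g_k}\leq C^kt^{-1/2}(k!)^{-\theta/2}\rho(h)^{1/2}$. Summing as in \eqref{eq_sum}, we conclude that
\[
\|u_h(m,n)-u(t,x)\|_{L^p(\Omega)}\lesssim t^{-1}h^{1/2}+t^{-1/2}\rho(h)^{1/2}\lesssim t^{-1}\rho(h)^{1/2}.\qedhere
\]
\end{proof}

\section{The random polymer viewpoint}\label{sec_dpre}

Following \cite[Section 5]{XZ}, we translate Theorem \ref{thm_flat} into a statement on polymers. Write $R_\kappa(j)\coloneqq\frac12(|j+1|^{2\kappa}+|j-1|^{2\kappa}-2|j|^{2\kappa})$. Let $\omega$ be a centred Gaussian field on $\{(j,\ell)\in\bZ_{>0}\times\bZ\colon j+\ell\text{ even}\}$, independent of $S$, with
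\[
\bE[\omega(j,\ell)\omega(j',\ell')]=R_H(j-j')\,R_{H_*}\big(\lfloor\ell/2\rfloor-\lfloor\ell'/2\rfloor\big).
\]
With the variance in $\wick$ now taken with respect to $\omega$, define
\[
\cZ_m\coloneqq\bE^S\Big[\wick\Big(\beta_m\sum_{j=1}^m\omega(j,S_j)\Big)\Big],\qquad\beta_m\coloneqq2^{H_*-1}m^{-\theta/2}.
\]

\begin{corollary}
Let $u$ solve \eqref{pam} with $u(0,\cdot)\equiv1$. For $p\geq2$ and $m\geq1$, the $p$-Wasserstein distance between the laws of $\cZ_m$ and $u(1,0)$ is at most $C\rho(1/m)^{1/2}$.
\end{corollary}

\begin{proof}
By scaling, $\bE[W_h(i,b)W_h(i',b')]=4^{H_*-1}h^\theta R_H(i-i')R_{H_*}(b-b')$.\footnote{The constant $4^{H_*-1}$ is printed as $2^{4H_*-2}$ in \cite{XZ}. This affects only the choice of $\beta_m$.} Hence, for $1\leq j\leq m$, the fields $\beta_m\omega(j,\ell)$ and $W_{1/m}(m+1-j,\lfloor\ell/2\rfloor)$ have the same law. So $\cZ_m$ is distributed as $u_{1/m}(m,0)$ in \eqref{scheme}, and Theorem \ref{thm_flat} applies.
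\end{proof}

\begin{thebibliography}{99}

\bibitem{AKQ} T.~Alberts, K.~Khanin and J.~Quastel. The intermediate disorder regime for directed polymers in dimension $1+1$. \emph{Ann. Probab.} 42 (2014), 1212--1256.

\bibitem{BC} R.~M.~Balan and L.~Chen. Parabolic Anderson model with space-time homogeneous Gaussian noise and rough initial condition. \emph{J. Theoret. Probab.} 31 (2018), 2216--2265.

\bibitem{BeC} L.~Bertini and N.~Cancrini. The stochastic heat equation: Feynman-Kac formula and intermittence. \emph{J. Stat. Phys.} 78 (1995), 1377--1401.

\bibitem{BCU} C.-E.~Br\'ehier, D.~Cohen and J.~Ulander. Analysis of a positivity-preserving splitting scheme for some semilinear stochastic heat equations. \emph{ESAIM Math. Model. Numer. Anal.} 58 (2024), 1317--1346.

\bibitem{CSZ} F.~Caravenna, R.~Sun and N.~Zygouras. Polynomial chaos and scaling limits of disordered systems. \emph{J. Eur. Math. Soc.} 19 (2017), 1--65.

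\bibitem{CD} L.~Chen and R.~C.~Dalang. Moments and growth indices for the nonlinear stochastic heat equation with rough initial conditions. \emph{Ann. Probab.} 43 (2015), 3006--3051.

\bibitem{De} A.~Deya. Construction and discrete approximation of the renormalized fractional parabolic Anderson model. arXiv:2611.18812, 2026.

\bibitem{Gy} I.~Gy\"ongy. Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise II. \emph{Potential Anal.} 11 (1999), 1--37.

\bibitem{HN} Y.~Hu and D.~Nualart. Stochastic heat equation driven by fractional noise and local time. \emph{Probab. Theory Related Fields} 143 (2009), 285--328.

\bibitem{HNS} Y.~Hu, D.~Nualart and J.~Song. Feynman-Kac formula for heat equation driven by fractional white noise. \emph{Ann. Probab.} 39 (2011), 291--326.

\bibitem{LaL} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

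\bibitem{LiL} E.~H.~Lieb and M.~Loss. \emph{Analysis}, second edition. American Mathematical Society, 2001.

\bibitem{MMV} J.~M\'emin, Y.~Mishura and E.~Valkeila. Inequalities for the moments of Wiener integrals with respect to a fractional Brownian motion. \emph{Statist. Probab. Lett.} 51 (2001), 197--206.

\bibitem{NP} I.~Nourdin and G.~Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem{Rang} G.~Rang. From directed polymers in spatial-correlated environment to stochastic heat equations driven by fractional noise in $1+1$ dimensions. arXiv:1707.07437, 2017.

\bibitem{XZ} P.~Xia and J.~Zheng. Discrete Feynman-Kac approximation for parabolic Anderson model using random walks. arXiv:2512.22844, 2025.

\end{thebibliography}

\end{document}
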